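\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\tZ{\tilde{\mathbb{Z}}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ra{\rightarrow}
\def\harr{{\sf Harr}}
\def\AQ{{\sf AQ}}
\def\HH{{\sf HH}}
\def\CH{{\sf CH}}
\def\CG{{\sf C}\Gamma}
\def\cL{\mathcal{L}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Homology and homotopy of commutative shuffle algebras with arbitrary zeroth level}
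\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter proved that Harrison homology, Andr\'e-Quillen homology and Gamma homology with trivial coefficients agree for levelwise projective commutative shuffle algebras whose zeroth level is the ground ring. We compare these theories for all commutative shuffle algebras and all coefficient modules, and show that their discrepancy is exactly that of the ordinary commutative algebra in level zero. We then find the optimal connectivity of the comparison maps to Andr\'e-Quillen homology, and obtain necessary and sufficient conditions for the theories to agree. The Hodge decomposition and the Dold-Kan correspondence reduce to level zero as well, over any commutative ring.
\end{abstract}
\maketitle

\section{Introduction}

Commutative monoids in symmetric sequences are known as twisted commutative algebras or, in the terminology of \cite{R} that we follow, as commutative shuffle algebras. They underlie strictly commutative models for $H\Z$-algebra spectra \cite{RS} and for the cochains used in the study of configuration spaces \cite{Pe}. The zeroth level of such an algebra $A$ is an ordinary commutative algebra, and $A$ is called \emph{pointed} if $A(0)$ is the ground ring. Many natural examples are not pointed, among them Rees algebras and algebras of differential forms.

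Let $k$ be a commutative ring. Harrison homology, Andr\'e-Quillen homology and Gamma homology of commutative $k$-algebras agree in characteristic zero \cite{Ba,Q,RW}. In characteristic $p$ they already differ for $k[x]$: Barr found a Harrison class in degree $2p$ \cite{Ba} (see also \cite{Wh,AKM}), and Gamma homology involves the homology of $H\Z$ \cite{R2}. Richter showed that these phenomena disappear for pointed, levelwise projective commutative shuffle algebras with trivial coefficients \cite[Theorems 3.3 and 3.4]{R}. For pointed algebras she also obtained a Hodge decomposition over fields and a Dold-Kan correspondence \cite[Theorems 3.6 and 6.5]{R}. Her homotopical results were carried over to spectra by Richter and Shipley \cite{RS} and to arbitrary operads by Pavlov and Scholbach \cite{PS}. These extensions use positive model structures, in which no cells are attached in level zero. Our aim is to find out what is true when level zero is arbitrary.

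For every commutative shuffle algebra $A$ and every $A$-module $M$ we construct natural maps
$$ H\Gamma_n(A;M) \xrightarrow{\ \alpha\ } \harr_{n+1}(A;M) \xrightarrow{\ \beta\ } \AQ_n(A;M). $$
All three theories are taken in the derived sense; for levelwise flat $A$ the first two are computed by the usual complexes. We prove that in level $\ell$ the homotopy fibres of $\alpha$, $\beta$ and $\beta\alpha$ are those for the ordinary algebra $R=A(0)$ with coefficients in $M(\ell)$ (Theorem \ref{thm:main}). There is no hypothesis on $k$, $A$ or $M$. In particular the theories agree for pointed algebras with any coefficients, and for any algebra they agree in positive levels if the coefficients lie in level zero.

We then determine when they agree for all $M$. Let $d_p$ be the lowest degree in which the cotangent complex of $R$ has homology after base change along the Frobenius map $R \ra R/pR$. The optimal connectivity of $\beta\alpha$ is
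$$ \min_{p \text{ prime}}\,(d_p+2p-2) $$
(Theorem \ref{thm:gamma}). So Gamma homology equals Andr\'e-Quillen homology if and only if all these Frobenius twists vanish. For Harrison homology we assume that $R$ is $k$-projective, as it is in \cite{R}, or that $R$ is flat and $k$ is noetherian. The optimal connectivity of $\beta$ is then $2p-1$, where $p$ is the least prime such that $R$ has a fibre of characteristic $p$ and of vector space dimension at least two (Theorem \ref{thm:harr}). For projective $R$ it follows that the three theories agree for all $M$ if and only if
$$ A(0)=k\cdot 1+pA(0) \quad \text{for every prime } p. $$
Over a field of positive characteristic this singles out the pointed algebras among the non-zero ones. We do not have an exact criterion for Harrison homology without a hypothesis on $R$.

The other two results of \cite{R} follow the same pattern. Over any ring and for every $n$, an augmented commutative shuffle algebra has a Hodge decomposition of its Hochschild homology of order $n$ if and only if its zeroth level has one (Theorem \ref{thm:hodge}). The splitting that we construct respects the actions of the symmetric groups for $n \geq 2$, and in general no splitting does so for $n=1$. Finally, normalization identifies the homotopy theory of all simplicial commutative shuffle algebras with that of differential graded ones whose zeroth level is given by a simplicial ring (Theorem \ref{thm:dk}).

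Resolving $A$ and comparing the theories on free algebras is the strategy of \cite{R}, which rests on Fresse's calculations for free pointed algebras \cite{Fr}. We replace these by a calculation with the derivative of a symmetric sequence that works for all free algebras and all coefficients. Further sources are indicated where they are used.

\section{Commutative shuffle algebras}

We view a symmetric sequence $X$ as a functor from finite sets and bijections to $k$-modules, and we write $X(\ell)$ for $X(\{1,\ldots,\ell\})$. The symmetric monoidal product is
$$ (X\odot Y)(I)=\bigoplus_{I=J\sqcup J'} X(J)\otimes Y(J'). $$
A \emph{commutative shuffle algebra} is a unital commutative monoid for $\odot$. Modules and ordinary algebras are regarded as sequences concentrated in level zero, and $F^\ell X$ denotes $k[\Sigma_\ell]\otimes X$ placed in level $\ell$. The inclusion $A(0)\ra A$ and the projection $A\ra A(0)$ are maps of algebras. Hence each level of an $A$-module is an $A(0)$-module, and each $A(0)$-module, placed in any level, is an $A$-module.

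Let $C(V)=\bigoplus_{q\geq 0} V^{\odot q}/\Sigma_q$ be the free commutative shuffle algebra on $V$, and let $V_+$ be the part of $V$ in positive levels. If $\Pi(I)$ is the set of partitions of $I$ into non-empty blocks, then
\begin{equation}\label{eq:free}
C(V)=\Sym(V(0))\otimes C(V_+), \qquad C(V_+)(I)=\bigoplus_{\pi\in\Pi(I)}\ \bigotimes_{b\in\pi}V(b).
\end{equation}

We denote by $P_\bullet\ra A$ the cotriple resolution for the forgetful functor to sequences of sets. It is a weak equivalence in every level, and $P_s=C(V_s)$ with $V_s$ levelwise free over $k$. Its zeroth level $R_\bullet$ is the standard resolution of $R=A(0)$ by polynomial algebras. Functors that are applied degreewise preserve simplicial homotopies, so for ordinary algebras we may use any other cofibrant resolution instead.

The \emph{derivative} of $X$ is given by $\partial X(I)=X(I\sqcup\{\star\})$. It is an exact functor and satisfies
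$$ \partial(X\odot Y)=(\partial X\odot Y)\oplus (X\odot\partial Y), \qquad (\partial^\ell X)(0)=X(\ell). $$
If $M$ is an $A$-module, then so is $\partial M$. By \eqref{eq:free} we have $\partial C(V)\cong C(V)\odot\partial V$ as $C(V)$-modules.

\section{Homology theories}

Let $A$ be a commutative shuffle algebra and $M$ an $A$-module. We write $\Omega_A$ for the module of K\"ahler differentials, so $M\odot_A\Omega_A$ is the cokernel of the Hochschild boundary $M\odot A\odot A\ra M\odot A$.

\subsection{Harrison homology}

Put $\bar A=A/k\cdot 1$ and let $T=\bigoplus_{n\geq 0}(\Sigma\bar A)^{\odot n}$, graded by word length and equipped with the shuffle product $*$. Let $Q(\bar A)=T_{>0}/(T_{>0}*T_{>0})$. The normalized Hochschild complex $M\odot T$ induces a differential on
$$ \CH(A;M)=M\odot Q(\bar A), $$
the normalized Harrison complex. Its lowest homology group is $H_1=M\odot_A\Omega_A$. For pointed $A$ and $M=k$ this is the complex used in \cite{Fr,R}.

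\begin{prop}\label{prop:harrfree}
If $A=C(V)$, then the inclusion $\CH(A(0);M(\ell))\ra\CH(A;M)(\ell)$ induces an isomorphism on $H_n$ for all $n\geq 2$.
\end{prop}

\begin{proof}
The sequence $\partial T$ is spanned by words in which one letter, the marked one, lies in $\partial\bar A=\partial A$. Let $U=T\odot\Sigma\partial A$ be the span of the words that end in the marked letter. For $u\in T$ and $w\in U$, the product $u*w$ is the concatenation $\pm wu$ plus words with fewer letters behind the marked one. Hence $*\colon T\odot U\ra\partial T$ is an isomorphism. As $\partial(T_{>0}*T_{>0})=T_{>0}*\partial T$, we get $\partial Q(\bar A)\cong U$. (This is dual to the classical description of the elements of a free Lie algebra that contain a given generator exactly once.)

The terms of $\partial\CH(A;M)$ in which $\star$ belongs to $M$ form the subcomplex $\CH(A;\partial M)$, and the quotient is $M\odot U$. The last Hochschild face moves the marked letter into $M$, so it vanishes in the quotient. The other faces are those of the normalized two-sided bar construction. We obtain an exact sequence
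$$ 0\ra\CH(A;\partial M)\ra\partial\CH(A;M)\ra\Sigma B(M,A,\partial A)\ra 0. $$
Since $\partial A\cong A\odot\partial V$, the bar construction has an extra degeneracy and its homology is concentrated in degree zero. Thus the first map is an isomorphism on $H_n$ for $n\geq 2$. By iteration the same holds for $\CH(A;\partial^\ell M)\ra\partial^\ell\CH(A;M)$, and level zero of this map is the inclusion in the statement.
\end{proof}

\subsection{Gamma homology}

Let $\Gamma$ be the category of finite pointed sets, with $[m]=\{0,\ldots,m\}$. A $\Gamma$-module $F$ is a covariant functor on $\Gamma$, and $\pi^{st}_tF=\colim_n\pi_{t+n}F(S^n)$. Let $\mathsf t([m])$ be the group of pointed maps $[m]\ra\Z$. Pirashvili \cite{Pi} shows that $\pi^{st}_*F\cong\Tor^\Gamma_*(\mathsf t,F)$, and that $\mathsf t\otimes_\Gamma F$ is the cokernel of the Hochschild boundary $F([2])\ra F([1])$. We will also use that
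\begin{equation}\label{eq:tensor}
\pi^{st}_*(F\otimes F')=0 \quad\text{if } F([0])=F'([0])=0.
\end{equation}
Indeed, for $S^n=\Delta^n/\partial\Delta^n$ both factors vanish in simplicial degrees below $n$, and the Eilenberg-Zilber theorem applies.

The Loday functor is the $\Gamma$-module $\cL(A;M)(X)=M\odot_AA^{\odot X}$, where $A$ acts at the base point. We fix a resolution $\mathcal T$ of $\mathsf t$ by sums of representable functors and set
$$ \CG(A;M)=\mathcal T\otimes_\Gamma\cL(A;M). $$
For flat algebras this complex computes Gamma homology \cite{PR}. Its lowest homology group is $H_0=M\odot_A\Omega_A$.

\begin{prop}\label{prop:gammafree}
If $A=C(V)$, then the inclusion $\CG(A(0);M(\ell))\ra\CG(A;M)(\ell)$ induces an isomorphism on $H_n$ for all $n\geq 1$.
\end{prop}

\begin{proof}
Let $\tZ X$ be the kernel of the sum map $\Z[X]\ra\Z$. As $\Z[X]=\Z\oplus\tZ X$ naturally in $X$, we have
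\begin{equation}\label{eq:loday}
\cL(A;M)(X)\cong M\odot C(V\otimes\tZ X).
\end{equation}
By \eqref{eq:free}, the value at $I$ is the sum of the $\Gamma$-modules
$$ M(I\setminus J)\otimes\Sym^q(V(0)\otimes\tZ X)\otimes\bigotimes_{b\in\pi}(V(b)\otimes\tZ X), \qquad J\subset I,\ \pi\in\Pi(J),\ q\geq 0. $$
The terms with $J=\varnothing$ add up to $\cL(A(0);M(I))$. Those with $q=0$ and a single block are of the form $N\otimes\tZ X$, and their stable homotopy is $N$ in degree zero. All other terms are stably trivial by \eqref{eq:tensor}.
\end{proof}

\subsection{Andr\'e-Quillen homology}

We define
$$ \AQ_*(A;M)=\pi_*(M\odot_{P_\bullet}\Omega_{P_\bullet}), $$
and we use the same resolution for the other two theories:
$$ \harr_*(A;M)=H_*\Tot\CH(P_\bullet;M),\qquad H\Gamma_*(A;M)=H_*\Tot\CG(P_\bullet;M). $$

\begin{lem}\label{lem:flat}
If $A$ is levelwise flat over $k$, then $\harr_*(A;M)\cong H_*\CH(A;M)$ and $H\Gamma_*(A;M)\cong H_*\CG(A;M)$.
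\end{lem}

\begin{proof}
The maps $M\odot P_\bullet^{\odot m}\ra M\odot A^{\odot m}$ are weak equivalences by flatness, and this gives the second claim.

For the first, fix $I$ and $n$. The levels of $M$ are $R$-modules. Therefore $\CH_n(A;M)(I)$ is the value, on the finite family of $R$-modules $(R\otimes\bar A(b))_{b\subset I}$, of a functor that commutes with filtered colimits. These modules are flat, and the $R\otimes\bar P_\bullet(b)$ are projective resolutions of them. For $b=\varnothing$ this holds because multiplication into $R$ splits off the unit from $R\otimes R$ and from $R\otimes R_\bullet$ compatibly.

A functor that commutes with filtered colimits turns a projective simplicial resolution of a flat module into a weak equivalence. For a free module the resolution is a homotopy equivalence. The general case follows from Lazard's theorem, using a functorial resolution that commutes with filtered colimits. Hence $\CH_n(P_\bullet;M)\ra\CH_n(A;M)$ is a weak equivalence for each $n$.
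\end{proof}

\subsection{Comparison}

The Harrison complex is built from the $\Gamma$-module structure of $\cL(A;M)$ by taking cokernels. It is therefore of the form $\mathcal H\otimes_\Gamma\cL(A;M)$, where $\mathcal H([m])$ is the Harrison complex of the representable functor $\Z[\Gamma([m],-)]$. This functor is level $m$ of $\cL(E;E)$ for the $\Z$-algebra $E=C(F^1\Z)$. As $E(0)=\Z$, Proposition \ref{prop:harrfree} shows that $\Sigma^{-1}\mathcal H$ is a resolution of $\mathsf t$. So there is a map of resolutions $\mathcal T\ra\Sigma^{-1}\mathcal H$, unique up to homotopy. We get natural chain maps
$$ \CG(A;M)\xrightarrow{\ \alpha\ }\Sigma^{-1}\CH(A;M)\xrightarrow{\ \beta\ }M\odot_A\Omega_A $$
that are isomorphisms on $H_0$. Applied to $P_\bullet$, they give the maps $\alpha$ and $\beta$ of the introduction. Let $\Phi_\Gamma(A;M)$ and $\Phi_H(A;M)$ be the total complexes of the kernels of $\beta\alpha$ and $\beta$ on $P_\bullet$. They are the homotopy fibres of these maps, and the homotopy fibre of $\alpha$ is that of $\Phi_\Gamma\ra\Phi_H$.

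\begin{thm}\label{thm:main}
For every commutative shuffle algebra $A$, every $A$-module $M$ and every $\ell\geq 0$, the natural $\Sigma_\ell$-equivariant maps
$$ \Phi_\Gamma(A(0);M(\ell))\ra\Phi_\Gamma(A;M)(\ell),\qquad \Phi_H(A(0);M(\ell))\ra\Phi_H(A;M)(\ell) $$
are quasi-isomorphisms. Thus in level $\ell$ the homotopy fibres of $\alpha$, $\beta$ and $\beta\alpha$ for $(A;M)$ agree with those for $(A(0);M(\ell))$.
\end{thm}

\begin{proof}
Fix a simplicial degree $s$. The kernels of $\beta\alpha$ and $\beta$ for $P_s$ have no homology in degree zero. In positive degrees they have the homology of $\CG(P_s;M)$ and of $\Sigma^{-1}\CH(P_s;M)$, respectively. The same holds for $R_s=P_s(0)$. By Propositions \ref{prop:harrfree} and \ref{prop:gammafree} both maps are quasi-isomorphisms for each $s$, hence also on total complexes.
\end{proof}

The complexes $\Phi_\Gamma(k;N)$ and $\Phi_H(k;N)$ are acyclic, as one sees from the constant resolution of $k$. This gives the following extension of \cite[Theorems 3.3 and 3.4]{R}.

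\begin{cor}
If $A$ is pointed or if $M(\ell)=0$, then
$$ H\Gamma_n(A;M)(\ell)\cong\harr_{n+1}(A;M)(\ell)\cong\AQ_n(A;M)(\ell)\quad\text{for all } n\geq 0. $$
\end{cor}

\section{The connectivity of the comparison maps}

A map is \emph{$c$-connected} if it is bijective on homology in degrees below $c$ and surjective in degree $c$, that is, if its homotopy fibre has no homology below degree $c$. Let $R=A(0)$. By Theorem \ref{thm:main}, a comparison map is $c$-connected for all $A$-modules if and only if its counterpart for $R$ is $c$-connected for all $R$-modules. In the proofs below we may therefore assume that $A=R$ and that $M$ is an $R$-module.

\subsection{Gamma homology}

For a prime $p$ let $\varphi\colon R\ra R/pR$ be the ring map $r\mapsto r^p$, and let $\varphi_*$ denote restriction along $\varphi$. With the convention $\inf\varnothing=\infty$ we put
$$ d_p=\inf\{s : \AQ_s(R;\varphi_*(R/pR))\neq 0\},\qquad c=\min_p\,(d_p+2p-2). $$

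\begin{thm}\label{thm:gamma}
Let $A$ be any commutative shuffle algebra. The map $H\Gamma_*(A;M)\ra\AQ_*(A;M)$ is $c$-connected for all $M$. If $c$ is finite, then there is an $M$ for which it is not $(c+1)$-connected. In particular it is an isomorphism for all $M$ if and only if $\AQ_*(R;\varphi_*(R/pR))=0$ for all primes $p$.
\end{thm}

The proof uses a spectral sequence of the kind constructed by Schwede \cite{Sch} and Richter \cite{R2}. We need to know the module structure of its rows.

\begin{proof}
Let $P$ be a polynomial algebra with a map to $R$, and put $\Omega=R\otimes_P\Omega_P$. Filter $\cL(P;M)(X)$ by the powers of the kernel of $P^{\otimes X}\ra P$. This filtration is natural in $P$. By \eqref{eq:loday} it is split by any choice of polynomial generators, and its quotients are naturally isomorphic to $M\otimes_R\Sym^q_R(\Omega\otimes\tZ X)$. Hence $H_t\CG(P;M)$ has a natural filtration with quotients
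$$ \pi^{st}_t\big(M\otimes_R\Sym^q_R(\Omega\otimes\tZ(-))\big). $$
By \eqref{eq:tensor} this is an additive functor of the free module $\Omega$, and it commutes with filtered colimits. So it is naturally isomorphic to $\Omega\otimes_RM_{q,t}$, where
$$ M_{q,t}=H_t(D_q\otimes M),\qquad D_q=\mathcal T\otimes_\Gamma\Sym^q(\tZ(-)), $$
and where $r\in R$ acts on $M_{q,t}$ through multiplication by $r^q$ on $M$. The $D_q$ are complexes of free abelian groups. For $t>0$ only $q\geq 2$ contributes.

Let $q\geq 2$. We recall the classical description of these stable derived functors \cite{DP}. For $0<i<q$, multiplication by $\binom qi$ on $\Sym^q$ factors through $\Sym^i\otimes\Sym^{q-i}$. By \eqref{eq:tensor} the greatest common divisor $g_q$ of these numbers annihilates $M_{q,t}$. It equals $p$ if $q$ is a power of a prime $p$, and $1$ otherwise. Let $\Div^q$ be the divided power functor. The d\'ecalage isomorphism $L\Sym^q(\Z[n+2])\simeq L\Div^q(\Z[n])[2q]$ \cite[I.4.3.2.1]{Il} gives
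$$ H_t(D_q)\cong\pi^{st}_{t-2q+2}\Div^q(\tZ(-)). $$
This vanishes for $t<2q-2$. For $t=2q-2$ it is the cokernel of the Hochschild boundary $\Div^q(\Z^2)\ra\Div^q(\Z)$, which is $\Z/g_q$. We conclude that $M_{q,t}=0$ unless $q=p^j$ and $t\geq 2q-2$. In that case it is of the form $\varphi_*N$ for an $R/pR$-module $N$, and $M_{p,2p-2}=\varphi_*(M/pM)$.

Now consider the spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=\pi_sH_t\CG(R_\bullet;M)\Longrightarrow H_{s+t}\Phi_\Gamma(R;M),\qquad t\geq 1.
\end{equation}
The simplicial module in row $t$ has a finite filtration whose quotients have homotopy groups $\AQ_*(R;M_{q,t})$. The base change of the cotangent complex along $\varphi$ is a non-negatively graded complex of free $R/pR$-modules with no homology below degree $d_p$. Hence $\AQ_s(R;\varphi_*N)=0$ for $s<d_p$ and all $N$. It follows that $E^2_{s,t}=0$ for $s+t<c$, which is the first claim.

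If $pM=0$, then only powers of $p$ contribute. So $E^2_{s,t}=0$ if $s<d_p$ or $t<2p-2$, and row $2p-2$ comes from $q=p$ alone. For finite $d_p$ the corner entry survives and gives
\begin{equation}\label{eq:corner}
H_{d_p+2p-2}\Phi_\Gamma(R;M)\cong\AQ_{d_p}(R;\varphi_*M).
\end{equation}
Choosing $p$ with $c=d_p+2p-2$ and $M=R/pR$ proves the second claim.
\end{proof}

\subsection{Harrison homology}

We call a prime $p$ \emph{bad} for $R$ if there is a ring map from $k$ to a field $\kappa$ of characteristic $p$ such that $\dim_\kappa(\kappa\otimes R)\geq 2$.

\begin{thm}\label{thm:harr}
Let $A$ be a commutative shuffle algebra. Assume that $R=A(0)$ is $k$-projective, or that $R$ is flat and $k$ is noetherian.
\begin{enumerate}
\item If there is no bad prime, then $\alpha$ and $\beta$ are isomorphisms for all $M$.
\item Otherwise let $p$ be the least bad prime. For all $M$ the map $\beta\colon\harr_{n+1}(A;M)\ra\AQ_n(A;M)$ is bijective for $n\leq 2p-2$ and surjective for $n=2p-1$. There is an $M$ for which $\beta$ is not injective for $n=2p-1$ and $\alpha$ is not an isomorphism.
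\end{enumerate}
If $R$ is projective, then a prime $p$ is bad if and only if $R\neq k\cdot 1+pR$.
\end{thm}

We need two lemmas. The first is a vanishing result for polynomial algebras.

\begin{lem}\label{lem:vanish}
Let $p$ be a prime, $P$ a polynomial $k$-algebra and $M$ a $P$-module on which $(p-1)!$ acts invertibly. Then $H_n\CH(P;M)=0$ for $2\leq n<2p$.
\end{lem}

\begin{proof}
By base change and filtered colimits we may assume that $k=\Z[1/(p-1)!]$ and $P=k[x_1,\ldots,x_d]$. We grade $P$ by polynomial degree, which we call weight.

First let $M=\kappa$ be a residue field of $k$ on which the $x_i$ act as zero. Let $B$ be the bar construction of $\kappa\otimes P$ with the shuffle product, and let $Q=\CH(P;\kappa)$ be its complex of indecomposables. Elements of odd degree in $B$ have square zero. Write $\mathsf S(Q)$ for the free graded commutative algebra on $Q$ subject to this condition. The powers of the augmentation ideal filter $B$, and there is a surjective chain map $\mathsf S(Q)\ra\gr B$.

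This map is bijective in degrees below $2p$. Indeed, as an algebra $B$ is a filtered union of connected commutative Hopf algebras of finite type, namely the shuffle algebras on finite-dimensional spaces of letters. By Borel's theorem \cite[Theorem 7.11]{MM} each of these is a tensor product of monogenic algebras. A generator of even degree can only be truncated at a power of the characteristic of $\kappa$, hence in degree at least $2p$.

The complex $Q$ is the sum of $H_*Q$ and of acyclic complexes with basis $\{u,du\}$. The algebra $\mathsf S(u,du)$ has no homology in positive degrees if $|u|$ is odd. If $|u|$ is even, it has none in positive degrees below $p|u|-1$. Therefore
$$ H_m(\gr B)\cong\mathsf S(H_*Q)_m\quad\text{for } m\leq 2p-2. $$
Suppose that $n$ is minimal with $2\leq n<2p$ and $H_nQ\neq 0$. Then $H_{n-1}(\gr B)\cong\Lambda^{n-1}(H_1Q)$ has dimension $\binom d{n-1}$. So does $H_{n-1}B$, because $H_*B=\Tor^{\kappa\otimes P}_*(\kappa,\kappa)$ is the exterior algebra on $H_1B$. Hence no differential in the spectral sequence of the filtration hits degree $n-1$, and $H_nB\ra H_nQ$ is onto. But $H_nB$ consists of decomposables, so this map is zero. This contradiction proves the claim for $M=\kappa$.

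For $n<2p$ the isomorphism $\mathsf S(Q)\cong\gr B$ also shows, by induction on $n$, that the dimension of $\kappa\otimes Q_n(\bar P)$ in each weight is independent of $\kappa$. So $Q_n(\bar P)$ is $k$-free for $n<2p$. Consider the complex of weight-graded $P$-modules
$$ P\otimes Q_{2p}(\bar P)\ra P\otimes Q_{2p-1}(\bar P)\ra\cdots\ra P\otimes Q_1(\bar P)\ra\Omega_P\ra 0. $$
Its terms are finitely generated over $k$ in each weight, and all but the first are free over $P$. It becomes exact after applying $\kappa\otimes_P-$ for any $\kappa$ as above. Starting from the right, the graded Nakayama lemma shows that each map surjects onto the kernel of the next one. Each of these surjections splits, so the next kernel is again projective and commutes with base change. Hence the complex stays exact after applying $M\otimes_P-$ for any $M$.
\end{proof}

The second lemma shows that a variant of Barr's class \cite{Ba} is non-trivial for every augmented algebra other than the ground field.

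\begin{lem}\label{lem:barr}
Let $\kappa$ be a field of characteristic $p$, and let $R=\kappa\oplus\m$ be an augmented $\kappa$-algebra with $\m\neq 0$. For the coefficient module $\kappa$, the map $\beta$ is not injective on $\harr_{2p}(R;\kappa)$ and $\alpha$ is not an isomorphism.
\end{lem}

\begin{proof}
There are $x,y\in\m$ and a symmetric bilinear form $\xi$ on $\m$ with $\xi(x,y)\neq 0$ and $\xi(ab,e)=\xi(a,be)$ for all $a,b,e\in\m$. If $\m^2\neq 0$, take $xy\neq 0$ and $\xi(a,b)=\eta(ab)$ for a linear form $\eta$ with $\eta(xy)\neq 0$. If $\m^2=0$, take $x=y\neq 0$ and $\xi(a,b)=\eta(a)\eta(b)$ with $\eta(x)\neq 0$.

Let $z_j=[x|y|\cdots|x|y]$ be the alternating word of length $2j$ in the bar construction. The boundary of $z_p$ is $-[xy]*z_{p-1}$, so $z_p$ is a Harrison cycle. The same formula defines a cycle for the polynomial algebra on two generators, whose Andr\'e-Quillen homology vanishes in positive degrees. By naturality $\beta[z_p]=0$.

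Define $D[a_1|\cdots|a_n]=\xi(a_1,a_2)[a_3|\cdots|a_n]$, and let $D$ vanish on words of length less than two. As $\xi$ is symmetric, $D$ is a derivation of the shuffle product. The identity $\xi(ab,e)=\xi(a,be)$ makes it a chain map. In characteristic $p$ the power $D^p$ is again a derivation. Therefore its component from words of length $2p$ to $\kappa$ annihilates shuffle products and boundaries. Since $D^pz_p=\xi(x,y)^p\neq 0$, the class $[z_p]$ is non-zero.

We turn to $\alpha$. If $\m^2=0$, then $\AQ_0(R;\varphi_*\kappa)\neq 0$. So $d_p=0$, and $H_{2p-2}\Phi_\Gamma(R;\kappa)\neq 0$ by \eqref{eq:corner}. On the other hand $H_{2p-2}\Phi_H(R;\kappa)=0$ by Lemma \ref{lem:vanish}, applied to each $R_s$. Hence $\alpha$ is not an isomorphism.

If $\m^2\neq 0$, let $R'=\kappa\times R$, augmented by the first projection. The augmentation and the identity define an injection of augmented algebras $R\ra R'$. The product $xy$ remains non-zero in $R'$, so by the argument above $[z_p]$ has non-zero image in $\harr_{2p}(R';\kappa)$. Andr\'e-Quillen homology commutes with localization, so $\AQ_*(R';N)=0$ for every module $N$ that is annihilated by the idempotent $(0,1)$. This applies to $M=\kappa$ and to all $M_{q,t}$ with $q\geq 1$. Now \eqref{eq:ss} gives $H\Gamma_*(R';\kappa)=0$. By naturality $[z_p]$ is not in the image of $\alpha$.
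\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harr}]
Let $q$ be a prime that is not bad, so that $\kappa\otimes\bar R=0$ for all residue fields $\kappa$ of $k/qk$. We claim that $(R/qR)\otimes\bar R=0$. If $R$ is projective, then the localizations of $R/qR$ at the primes of $k/qk$ are free by Kaplansky's theorem. They have rank at most one, so they are generated by $1$. Hence $R=k\cdot 1+qR$. This proves the claim, and also the last assertion of the theorem, whose other direction is clear. In the noetherian case $(R/qR)\otimes\bar R$ is a flat $k/qk$-module, being a summand of $(R/qR)\otimes R$. All its fibres vanish, and over a noetherian ring such a module is zero.

The claim says that the flat map $k/qk\ra R/qR$ is an epimorphism of rings. Its cotangent complex therefore vanishes, and by flat base change $\AQ_*(R;N)=0$ for all $R/qR$-modules $N$ \cite[\S 5]{Q}. Thus $d_q=\infty$. Taking for $N$ the kernel and the cokernel of $q$ on $M$, we see that $q$ acts invertibly on $\AQ_*(R;M)$. In the same way $q$ acts invertibly on the flat $R$-module $R\otimes\bar R$, hence on $\CH(R;M)$, and hence on $\harr_*(R;M)$ by Lemma \ref{lem:flat}.

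Now let $p$ be a prime such that no smaller prime is bad. We have just seen that replacing $M$ by $M[1/(p-1)!]$ does not change $\beta$. After this replacement, Lemma \ref{lem:vanish} applied to each $R_s$ shows that $\Phi_H(R;M)$ has no homology below degree $2p-1$. So $\beta$ is $(2p-1)$-connected. If there is no bad prime, then $\beta$ is an isomorphism. So is $\beta\alpha$ by Theorem \ref{thm:gamma}, and (1) follows.

Finally let $p$ be bad, with $\dim_\kappa(\kappa\otimes R)\geq 2$. Replacing $\kappa$ by a residue field of $\kappa\otimes R$, we may assume that this algebra is augmented. By flatness $\kappa\otimes R_\bullet$ is a cofibrant resolution of it. So the maps $\alpha$ and $\beta$ for $(R;\kappa)$ over $k$ are those for $(\kappa\otimes R;\kappa)$ over $\kappa$, and Lemma \ref{lem:barr} completes the proof.
\end{proof}

\section{Hodge decomposition}

In this section $A$ is augmented over $k$, and $Q_a$ denotes the indecomposables of an augmented algebra. Hochschild homology of order $n\geq 1$ with trivial coefficients \cite{Pi} is computed by the total complex $\HH^{[n]}(A)$ of $\cL(P_\bullet;k)(S^n)$. Up to the unit and a shift by $n$, this is $E_n$-homology. The powers of the augmentation ideal filter $\cL(P_\bullet;k)(S^n)$, with associated graded $C(Q_a(P_\bullet)\otimes\tZ S^n)$. We say that $A$ has a \emph{Hodge decomposition of order $n$} if in each level $\HH^{[n]}(A)$ is isomorphic to this associated graded in the derived category of $k$. Let $L_+$ be the chain complex of $Q_a(P_\bullet)_+$. It computes $\AQ_*(A;k)$ in positive levels.

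\begin{thm}\label{thm:hodge}
For all $n\geq 1$ and $\ell\geq 0$ there is an isomorphism in the derived category of $k$, natural in $A$,
$$ \HH^{[n]}(A)(\ell)\simeq\HH^{[n]}(A(0))\otimes C(\Sigma^nL_+)(\ell). $$
For $n\geq 2$ it commutes with the action of every element of $\Sigma_\ell$. In particular, $A$ has a Hodge decomposition of order $n$ if and only if $A(0)$ has one, and pointed algebras always have one.
\end{thm}

We derive this from the formality of a diagram of spheres. Splittings of this type are familiar from subspace arrangements \cite{ZZ}, and Petersen proves a closely related one over arbitrary rings \cite{Pe}.

Fix a non-empty finite set $I$ and order $\Pi=\Pi(I)$ by $\rho\leq\pi$ if $\rho$ refines $\pi$. The diagonal maps turn the reduced chains
$$ W(\pi)=\tilde C_*\big((S^n)^{\wedge\pi};\Z\big) $$
into a complex of contravariant functors on $\Pi$. Let $\Z_\pi$ be the functor represented by $\pi$. In degree $m$, the complex $W$ is the sum of the functors $\Z_{\ker f}$, where $f$ runs through the maps $I\ra S^n_m\setminus\{*\}$ and $\ker f$ is the partition into fibres. So $W$ consists of projectives. The functor $H_{(q)}=H_{nq}(W)$ is infinite cyclic on partitions with $q$ blocks and zero elsewhere. Put $H=\bigoplus_q\Sigma^{nq}H_{(q)}$.

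\begin{lem}\label{lem:formal}
There is a chain map $W\ra H$ that induces the identity on homology. For $n\geq 2$ it is unique up to homotopy.
\end{lem}

\begin{proof}
Suppose that a functor $N$ has free values and vanishes on partitions with fewer than $j$ blocks. Then the kernel of the projective cover $\bigoplus_\pi N(\pi)\otimes\Z_\pi\ra N$ has free values and vanishes on partitions with at most $j$ blocks. So $H_{(q)}$ has a projective resolution whose $e$th term only involves $\Z_\pi$ with $|\pi|\geq q+e$. Consequently
$$ \Ext^e(H_{(q)},H_{(r)})=0\quad\text{for } e>r-q. $$
By induction, the obstructions to splitting the Postnikov tower of $W$ lie in the groups $\Ext^{n(r-q)+1}(H_{(q)},H_{(r)})$ with $q<r$, and these vanish. Two splittings differ by elements of the groups $\Ext^{n(r-q)}(H_{(q)},H_{(r)})$ with $q<r$, and these vanish for $n\geq 2$. As $W$ is a bounded below complex of projectives, maps out of $W$ in the derived category are homotopy classes of chain maps.
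\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
We first split off level zero. Let $P=P_s$ and $P'=k\otimes_{P(0)}P$. Choose a pinch map $Y\ra S^n\vee S^n$ whose two components $Y\ra S^n$ are weak equivalences. Together with the projections $P\ra P(0)$ and $P\ra P'$ it gives a map
$$ \cL(P;k)(Y)\ra\cL(P;k)(S^n)\odot\cL(P;k)(S^n)\ra\cL(P(0);k)(S^n)\otimes\cL(P';k)(S^n) $$
that is natural in $P$. Write $P=P(0)\otimes C(V_+)$, so that $P'\cong C(V_+)$. The composites $P(0)\ra P'$ and $C(V_+)\ra P(0)$ factor through $k$. Hence the displayed map is the tensor product of the maps induced by the two components of the pinch map, and so it is a weak equivalence. Its source is naturally weakly equivalent to $\cL(P;k)(S^n)$.

It remains to treat $P'$ at a non-empty set $I$. Multiplication makes $G(\pi)=\bigotimes_{b\in\pi}P'(b)$ a covariant functor on $\Pi$. The description of $W$ by representable functors identifies $W\otimes_\Pi G$ with the chain complex of $\cL(P';k)(S^n)(I)$. Furthermore $H\otimes_\Pi G\cong C(\Sigma^nQ_a(P'))(I)$, because the quotient of $G(\pi)$ by the images of the finer partitions is $\bigotimes_{b\in\pi}Q_a(P')(b)$. Both identifications are natural in $P'$. By \eqref{eq:free},
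$$ N\otimes_\Pi G\cong\bigoplus_{\rho\in\Pi}N(\rho)\otimes_\Z\bigotimes_{b\in\rho}V(b) $$
for every contravariant functor $N$. So the map $W\otimes_\Pi G\ra H\otimes_\Pi G$ given by Lemma \ref{lem:formal} is a quasi-isomorphism. Now let $s$ vary. As $Q_a(P'_\bullet)=Q_a(P_\bullet)_+$, the Eilenberg-Zilber theorem and \eqref{eq:free} give the asserted isomorphism.

For $n\geq 2$ the map $W\ra H$ is homotopic to its conjugate by any permutation of $I$, and all other maps that we used are equivariant. This proves the second claim. Finally, by \eqref{eq:free} and the Eilenberg-Zilber theorem, the associated graded for $A$ is equivalent to the tensor product of the one for $A(0)$ with $C(\Sigma^nL_+)$. This proves the last claim.
\end{proof}

\begin{rem}
Equivariance fails for $n=1$. For the square-zero algebra $A=k\oplus F^1k$, the homology of $\HH^{[1]}(A)(\ell)$ is $k[\Sigma_\ell]$, whereas the homology of $C(\Sigma L_+)(\ell)$ has the sign representation as a summand. That representation is projective only if $\ell!$ is invertible in $k$. So \cite[Theorem 3.6]{R} has to be read as a statement about the underlying vector spaces of the levels. Petersen observed the same obstruction for configurations of two points on a line \cite[\S 1]{Pe}.
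\end{rem}

\begin{rem}
The restriction to trivial coefficients is needed even for pointed algebras. Let $k=\F_2$ and $E=C(F^1k)$, with basis elements $1_I$. Let $A$ be the square-zero extension of $E$ by a copy of $E_+$ with basis elements $\varepsilon_I$, and take $E$ as coefficients. In level three let $(I,J)$ be the class of the Hochschild cycle $1_{I'}[\varepsilon_I|\varepsilon_J]$, where $I'$ is the complement of $I\sqcup J$. The boundaries of words with a further letter from $E$ at either end show that this class does not change when $I$ or $J$ is enlarged. Hence
$$ (1,2)=(13,2)=(3,2)=(3,12)=(3,1)=(23,1)=(2,1). $$
So the antisymmetrization map, which would be the inclusion of the top Hodge summand, annihilates $1_3\,d\varepsilon_1\wedge d\varepsilon_2$. This form is non-zero: it is detected by $da\wedge db\mapsto\delta(a)\delta(b)$, where $\delta\colon A\ra E$ is the derivation with $\delta(1_I)=0$ and $\delta(\varepsilon_I)=1_I$.
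\end{rem}

\section{A Dold-Kan correspondence with arbitrary zeroth level}

Chain complexes are non-negatively graded in this section. The normalization functor $N$ is lax symmetric monoidal \cite[Lemma 6.3]{R}, and we denote its inverse by $K$. For a simplicial commutative $k$-algebra $R$, let $s\mathcal C_R$ be the category of simplicial commutative shuffle algebras with zeroth level $R$. Let $d\mathcal C_R$ be the category of differential graded ones with zeroth level $NR$. In both categories the morphisms are the identity in level zero.

Let $s\mathcal C$ be the category of all simplicial commutative shuffle algebras. Let $d\mathcal C$ be the category of pairs $(R,B)$ with $B\in d\mathcal C_R$, whose morphisms are the pairs $(f,g)$ of algebra maps with $g(0)=Nf$. Weak equivalences are defined levelwise throughout.

\begin{thm}\label{thm:dk}
\begin{enumerate}
\item For every $R$, the categories $s\mathcal C_R$ and $d\mathcal C_R$ have model structures whose weak equivalences and fibrations are detected in positive levels. The functor $N\colon s\mathcal C_R\ra d\mathcal C_R$ is the right adjoint of a Quillen equivalence.
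\item The functor $s\mathcal C\ra d\mathcal C$, $A\mapsto(A(0),NA)$, has an inverse up to zigzags of natural weak equivalences. Hence it induces an equivalence of homotopy categories.
\end{enumerate}
\end{thm}

The case $R=k$ of (1) is \cite[Theorem 6.5]{R}. Our proof of (1) adapts Richter's filtration argument, which goes back to Quillen \cite{Q69}. The comparison of modules that enters it is due to Schwede and Shipley \cite{SS}; see \cite{PS} for related transport theorems.

\begin{proof}
Both categories in (1) are locally presentable. We transfer the model structures along the functors $B\mapsto(B(\ell))_{\ell\geq 1}$ by \cite[Theorem 11.3.2]{Hi}. The generating cofibrations of $d\mathcal C_R$ arise by applying $NR\otimes C(F^\ell-)$, for $\ell\geq 1$, to $0\ra\mathbb S^0$ and to the inclusions $\mathbb S^{n-1}\ra\mathbb D^n$ of sphere complexes into disc complexes. A pushout of a generating acyclic cofibration has the form $B\ra B\odot C(F^\ell\mathbb D^n)$. It is injective, and by \eqref{eq:free} each level of its cokernel is a sum of complexes that have $\mathbb D^n$ as a tensor factor. So it is a weak equivalence, as required. The same argument with $K\mathbb D^n$ applies to $s\mathcal C_R$.

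The functor $N$ preserves limits and filtered colimits, so it has a left adjoint $L_R$. Composing adjoints gives $L_R(NR\otimes C(F^\ell X))=R\otimes C(F^\ell KX)$. As $N$ preserves fibrations and preserves and reflects weak equivalences, it suffices to show that the unit $B\ra NL_RB$ is a weak equivalence for $B=\colim_{i\in\mathbb N}B_i$, where $B_0=NR$ and $B_{i+1}$ arises from $B_i$ by attaching cells.

Filter $B$ and $L_RB$ by the powers of the ideals $B_+$ and $(L_RB)_+$. These filtrations are finite in each level, and the unit respects them. Let $V$ and $V'$ be the quotients of the two ideals by their squares. As a graded algebra $B$ is free over $NR$, and $L_RB$ is degreewise free over $R$. By \eqref{eq:free}, the map on the associated graded at a non-empty set $I$ is therefore the sum over $\pi\in\Pi(I)$ of the maps
$$ \bigotimes_{b\in\pi}V(b)\ra N\Big(\bigotimes_{b\in\pi}V'(b)\Big), $$
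with tensor products taken over $NR$ and over $R$, respectively. The $B_i$ induce degreewise split filtrations of $V(b)$ and $V'(b)$. Their quotients are corresponding sums of modules $NR\otimes\mathbb S^n$ and $R\otimes K\mathbb S^n$, one for each cell generator. On the quotients of the induced filtrations of the tensor products, the displayed map is a sum of shuffle maps
$$ NR\otimes\mathbb S^{n_1}\otimes\cdots\otimes\mathbb S^{n_q}\ra N(R\otimes K\mathbb S^{n_1}\otimes\cdots\otimes K\mathbb S^{n_q}). $$
These are quasi-isomorphisms by the Eilenberg-Zilber theorem. This proves (1).

For (2), note that a map $f\colon R\ra A(0)$ allows us to replace the zeroth level of $A\in s\mathcal C$ by $R$. So maps $L_RB\ra A$ that extend $f$ correspond to maps $B\ra NA$ that extend $Nf$, and $(R,B)\mapsto L_RB$ is left adjoint to $A\mapsto(A(0),NA)$. The small object argument for $NR\ra B$ yields a cell approximation $B^c\ra B$ that is functorial on all of $d\mathcal C$. By (1) we have natural weak equivalences
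$$ B\leftarrow B^c\ra NL_RB^c,\qquad L_{A(0)}(NA)^c\ra A. $$
In particular $(R,B)\mapsto L_RB^c$ preserves weak equivalences, and it is the required inverse.
\end{proof}

\begin{rem}
The simplicial structure in level zero cannot be forgotten unless $k$ is a $\Q$-algebra. Otherwise $k$ has a residue field $\kappa$ of characteristic $p>0$. Place the algebra $\kappa[u]$, with $|u|=2$ and zero differential, in level zero. It is not weakly equivalent to any normalization, because the homotopy groups of a simplicial commutative ring carry divided powers, and these would force $u^p=p!\,\gamma_p(u)=0$.
\end{rem}

\end{document}
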